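\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\w}{{\textstyle\bigwedge}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{The real cohomology algebras of the conjugates of a variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how the real cohomology algebra of a variety over a number field $K$ can vary with the complex embedding of $K$. It depends only on the restriction of the embedding to the largest totally real subfield $F$ of $K$, and there is no other constraint. Every partition of the embeddings of $F$ is realized by a simply connected smooth projective variety, whose conjugates are diffeomorphic within each part and have non-isomorphic real cohomology algebras in different parts.
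\end{abstract}

\section{Introduction}

Let $K$ be a finitely generated extension of $\Q$, for instance a number field. Let $X$ be a variety over $K$, by which we mean a separated $K$-scheme of finite type. Each embedding $\sigma:K\hookrightarrow\C$ produces a complex variety $X_\sigma$, which we endow with its classical topology. By Artin's comparison theorem (\cite{SGA4}), the graded algebra $H^*(X_\sigma,\Q_l)$ is independent of $\sigma$ for every prime $l$.

The spaces $X_\sigma$ need not be homeomorphic, as Serre discovered in \cite{S1}. By the work of Bauer, Catanese and Grunewald \cite{BCG} and of Gonz\'alez-Diez and Jaikin-Zapirain \cite{GJ}, every automorphism of $\overline\Q$ other than the identity and complex conjugation changes the fundamental group of some surface.

Charles proved in \cite{C} that Artin's theorem has no counterpart at the infinite place. Answering a question of Grothendieck, he built a smooth projective variety with two conjugates whose real cohomology algebras differ. Schreieder \cite{Sch} then found simply connected examples in each dimension at least $4$, and examples in each birational class of dimension at least $10$. For recent work with integral coefficients, see \cite{SZ}. The examples of Charles and Schreieder come from imaginary quadratic or cyclotomic fields, and they leave open the general problem:
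\begin{center}
Which complex embeddings can the real cohomology algebra tell apart?
\end{center}

We give a complete answer. Let $F\subset K$ be the number field formed by the elements of $K$ which are algebraic and totally real.

\begin{thm}\label{main}
Let $\sim$ be an equivalence relation on the set of complex embeddings of $K$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] Two embeddings with the same restriction to $F$ are always equivalent.
\item[(ii)] There is a variety $X$ over $K$ such that $H^*(X_\sigma,\R)$ and $H^*(X_\tau,\R)$ are isomorphic graded algebras if and only if $\sigma\sim\tau$.
\item[(iii)] There is a smooth projective variety $X$ over $K$, with all $X_\sigma$ connected and simply connected, such that $X_\sigma$ and $X_\tau$ are diffeomorphic if $\sigma\sim\tau$, and have non-isomorphic real cohomology algebras otherwise.
\end{enumerate}
\end{thm}

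In particular, the conjugates of a $K$-variety have at most $[F:\Q]$ different real cohomology algebras, and this bound is attained for every $K$. Examples like that of Charles exist over $K$ exactly when $F\neq\Q$. There are none over an imaginary quadratic field or over $\Q(\sqrt[3]{2})$, even among singular or open varieties.

It also follows that \emph{an automorphism of $\C$ preserves the real cohomology algebra of every complex variety if and only if it fixes every totally real algebraic number}. This is very different from the behaviour of fundamental groups. Smooth projective varieties being formal (\cite{DGMS}), the same statements hold for their real homotopy types.

The proof that (ii) implies (i) is Hodge-theoretic and relies on no conjecture. It adapts two classical arguments: the one giving special points on Shimura varieties (\cite{D1}), and the one giving the conjugacy of Cartan involutions. That the Hodge numbers of a motive descend to a CM field is a known principle; see Patrikis \cite{P}.

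For the converse, we follow Voisin \cite{V1} and Charles \cite{C} in encoding linear algebra data of an abelian variety in a cohomology algebra. Kummer varieties and fibre products of $\mathbb P^1$-bundles were used for this purpose in \cite{V1} and \cite{V2}. The new feature is that we encode an \emph{indefinite} divisor class and no polarization. This allows us to control when two conjugates are the same, and not only when they differ.

\section{Statement of the theorems}

Isomorphisms of cohomology algebras are always assumed to be graded. For a complex variety $X$ and $\sigma\in\Aut(\C)$, we write $X^\sigma=X\otimes_{\C,\sigma}\C$. We use the same superscript for conjugates of morphisms and divisor classes. Composing $\sigma$ on the left with complex conjugation does not change the homeomorphism type of $X^\sigma$, nor its diffeomorphism type if $X$ is smooth.

The first half of theorem \ref{main} is the following comparison theorem.

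\begin{thm}\label{comp}
Let $X$ be a complex variety. There is a totally real number field $F_X\subset\R$ such that $H^*(X^\sigma,\R)\simeq H^*(X^\tau,\R)$ whenever $\sigma,\tau\in\Aut(\C)$ agree on $F_X$.
\end{thm}

We now describe the examples. Let $F\subset\R$ be a totally real number field, let $\Sigma$ be the set of its real embeddings, and let
$$\nu:\Sigma\to\{1,\dots,m\}$$
be any map.

By a \emph{triple} $(B,j,D)$ we mean a complex abelian variety $B$, an endomorphism $j$ with $j^2=-1$, and a rational divisor class $D$ with $j^*D=D$. We regard $D$ as an alternating form on $H_1(B,\Q)$. The endomorphism $j$ makes $H_1(B,\Z)$ a $\Z[i]$-module, and
$$h(x,y)=D(x,jy)+iD(x,y)$$
is a hermitian form on it. The \emph{signature} of a hermitian or quadratic form is the number of its positive eigenvalues minus the number of its negative ones. We shall prove the following in \ref{lattices}.

\begin{prop}\label{triple}
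There is a triple $(B,j,D)$ defined over $\overline\Q$, with $\dim B\geq5$, such that for every $\sigma\in\Aut(\C)$ fixing $i$, the hermitian lattice $H_1(B^\sigma,\Z)$ has an orthogonal basis of vectors of norm $\pm1$ and has signature $8\nu(\sigma_{|F})$.
\end{prop}

Let $A=B\times B$, with projections $p_1$ and $p_2$. Consider on $A$ the divisor classes
$$D_1=p_1^*D,\qquad D_3=(p_1+p_2)^*D-D_1-D_2,$$
$$D_2=p_2^*D,\qquad D_4=(p_1+jp_2)^*D-D_1-D_2.$$
Let $\widetilde A$ be the blow-up of $A$ at its $2$-torsion points, and let $M=\widetilde A/\pm1$ be the Kummer variety. It is smooth, projective and simply connected (\cite{Sp}). We identify $H^*(M,\R)$ with the invariant part of $H^*(\widetilde A,\R)$. Taking the norm along $\widetilde A\to M$ of a line bundle of class $D_k$, we get a line bundle $L_k$ on $M$ of class $2D_k$. Put
$$Y=\mathbb P(\mathcal O\oplus L_1)\times_M\cdots\times_M\mathbb P(\mathcal O\oplus L_4).$$

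All the choices can be made over $\overline\Q$. Thus $Y$ has a model $Y_0$ over a number field $L\subset\C$ containing $F$. Let $X$ be the Weil restriction of $Y_0$ from $L$ to $F$. It is a smooth projective variety over $F$. For $v\in\Sigma$, the variety $X_v$ is the product of the $(Y_0)_\rho$ over the embeddings $\rho$ of $L$ extending $v$. In particular it is connected and simply connected.

\begin{thm}\label{real}
Let $v,v'\in\Sigma$. If $\nu(v)=\nu(v')$, then $X_v$ and $X_{v'}$ are diffeomorphic. Otherwise $H^*(X_v,\R)$ and $H^*(X_{v'},\R)$ are not isomorphic.
\end{thm}

\begin{proof}[Proof of theorem \ref{main}]
Clearly (iii) implies (ii).

Assume (ii), and let $\sigma$ and $\tau$ agree on $F$. Use $\sigma$ to view $K$ as a subfield of $\C$, and let $\Q^{tr}\subset\C$ be the field of all totally real algebraic numbers. It is Galois over $F=K\cap\Q^{tr}$, hence linearly disjoint from $K$ over $F$. So $\tau$ extends to an embedding of $K\Q^{tr}$ which is the identity on $\Q^{tr}$. As $K\Q^{tr}$ is countable, this extends further to an automorphism of $\C$. Theorem \ref{comp}, applied to $X_\sigma$, gives $\sigma\sim\tau$. This proves (i).

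Assume (i). Then $\sim$ is the pullback of a partition of $\Sigma$. Choose $\nu$ whose fibres are the parts, and extend the scalars of the variety of theorem \ref{real} from $F$ to $K$. This proves (iii).
\end{proof}

\section{Proof of theorem \ref{comp}}

We first prove two lemmas on algebras carrying a polarized Hodge structure, and then apply them to the cohomology of a variety.

\subsection{Some linear algebra}

A \emph{polarized Hodge algebra} is a finite-dimensional $\Q$-algebra
$$H=\bigoplus_{k,w}H_{k,w},$$
graded by a degree $k$ and a weight $w$, with the following additional data:
\begin{itemize}
\item a Hodge structure of weight $w$ on each $H_{k,w}$, such that the product is a morphism of Hodge structures;
\item a bilinear form $Q$ which is the orthogonal sum of polarizations of the $H_{k,w}$.
\end{itemize}
No relation between $Q$ and the product is required. Let $H_k^{p,q}\subset H_\C$ be the Hodge components of $H_{k,p+q}$, and let $C$ act on $H_k^{p,q}$ by $i^{p-q}$. Our convention is that
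$$\langle x,y\rangle=Q(Cx,\bar y)$$
is a positive definite hermitian form on $H_\C$.

\begin{lem}\label{CM}
There are a totally real number field $F_H\subset\R$ and an automorphism $g$ of the algebra $H_\R$, preserving degree, weight and $Q$, such that all the subspaces $gH_k^{p,q}$ of $H\otimes\C$ are defined over $F_H(i)$.
\end{lem}

\begin{proof}
Let $G$ be the algebraic group over $\Q$ of the automorphisms of $H$ preserving degree, weight and $Q$. Let $\mathfrak g$ be its Lie algebra. The circle acting on $H_k^{p,q}$ by $t^{p-q}$ lies in $G(\R)$. So the operator $\eta$ acting on $H_k^{p,q}$ by $i(p-q)$ belongs to $\mathfrak g_\R$.

Let $\mathfrak z$ be the centralizer of $\eta$ in $\mathfrak g_\R$. Since $\mathrm{ad}\,\eta$ is semisimple, we have $\mathfrak g_\R=\mathfrak z\oplus[\mathfrak g_\R,\eta]$. This says that the map
$$G(\R)\times\mathfrak z\to\mathfrak g_\R,\qquad(g,z)\mapsto gzg^{-1}$$
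is a submersion at $(1,\eta)$. As $\mathfrak g$ is dense in $\mathfrak g_\R$, we can find $g\in G(\R)$ and $z\in\mathfrak z$ such that $\xi=gzg^{-1}$ is rational and $z-\eta$ has operator norm less than $1$ for $\langle\,,\rangle$.

The operator $z$ preserves each $H_k^{p,q}$, so it commutes with $C$. It is also real and skew for $Q$. Hence it is skew-hermitian for $\langle\,,\rangle$. It is therefore diagonalizable, and its eigenvalues on $H_k^{p,q}$ are purely imaginary and at distance less than $1$ from $i(p-q)$. In a fixed weight, distinct values of $p-q$ differ by at least $2$. Consequently $gH_k^{p,q}$ is a sum of eigenspaces of $\xi$ acting on $H_{k,p+q}\otimes\C$.

Since $\xi$ is rational, its eigenvalues $\lambda$ are algebraic and are permuted by $\Aut(\C)$. They are all purely imaginary, so the numbers $\lambda/i$ are totally real. Let $F_H$ be the field they generate. The eigenspaces of $\xi$ are defined over $F_H(i)$.
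\end{proof}

\begin{lem}\label{polar}
Let $H$ and $H'$ be polarized Hodge algebras. Suppose that there is an isomorphism of $\C$-algebras $\psi:H_\C\to H'_\C$ which sends each $H_k^{p,q}$ to $H_k'^{\,p,q}$ and $Q$ to $Q'$. Then $H_\R$ and $H'_\R$ are isomorphic graded algebras.
\end{lem}

\begin{proof}
Let $c$ be the complex conjugation of $H_\C$, and let $c'$ be that of $H'_\C$, transported to $H_\C$ by $\psi$. Both are antilinear involutions of the algebra $H_\C$, and both exchange $H_k^{p,q}$ and $H_k^{q,p}$. So $T=cc'$ is a linear automorphism of this algebra which preserves each $H_k^{p,q}$. We have
$$\langle x,Ty\rangle=Q(Cx,c'y)=Q'(C\psi x,\overline{\psi y}),$$
and the right hand side is a positive definite hermitian form. Thus $T$ is diagonalizable with positive eigenvalues.

Let $E_\lambda$ be the eigenspaces of $T$, and let $R$ act on $E_\lambda$ by $\sqrt\lambda$. Since $E_\lambda E_\mu\subset E_{\lambda\mu}$, the map $R$ is an automorphism of the graded algebra $H_\C$. The identity $cTc=T^{-1}$ shows that $c$ exchanges $E_\lambda$ and $E_{1/\lambda}$, so $cRc=R^{-1}$. It follows that
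$$c'=cR^2=R^{-1}cR.$$
The isomorphism $\psi R^{-1}$ therefore commutes with complex conjugation, and it restricts to an isomorphism from $H_\R$ to $H'_\R$.
\end{proof}

\subsection{Conjugation of the cohomology algebra}

\begin{prop}\label{semi}
Let $X$ be a complex variety. There are polarized Hodge algebras $(H^\sigma,Q^\sigma)$, for $\sigma\in\Aut(\C)$, with the following properties, where $(H,Q)$ is the one attached to the identity.
\begin{enumerate}
\item[(a)] The algebra $H^\sigma$, graded by the degree, is isomorphic to $H^*(X^\sigma,\Q)$.
\item[(b)] There is a $\sigma$-linear ring isomorphism $s_\sigma:H_\C\to H^\sigma_\C$ which preserves degrees and Hodge types and satisfies
$$Q^\sigma(s_\sigma x,s_\sigma y)=\sigma(Q(x,y)).$$
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The smooth projective case.} Let $X$ be smooth, projective and connected of dimension $n$, with an ample class $\omega$. Put $H=H^*(X,\Q)$, the weight being the degree. Let $Q$ be the form for which the Lefschetz decomposition is orthogonal and
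$$Q(\omega^rx,\omega^ry)=(-1)^{d(d-1)/2}\int_X\omega^{n-d}xy$$
for $x,y$ primitive of degree $d$ and $0\leq r\leq n-d$. It is a polarization by the Hodge--Riemann relations. Define $(H^\sigma,Q^\sigma)$ in the same way from $(X^\sigma,\omega^\sigma)$.

Conjugation of algebraic differential forms gives a $\sigma$-linear ring isomorphism between the de Rham cohomologies of $X$ and $X^\sigma$, which respects the Hodge filtrations (see \cite{CS}). The graded algebra of the Hodge filtration is $\bigoplus H^{p,q}=H_\C$. We thus get a $\sigma$-linear ring isomorphism $s:H_\C\to H^\sigma_\C$ preserving Hodge types.

The de Rham Chern class corresponding to $\omega$ is $2\pi i\,\omega$, so $s(2\pi i\,\omega)=2\pi i\,\omega^\sigma$. Put $\kappa=\sigma(2\pi i)/2\pi i$, and let $s_\sigma=\kappa^ps$ in type $(p,q)$. This is again a ring isomorphism, and $s_\sigma(\omega)=\omega^\sigma$. As $\omega^n$ and $(\omega^\sigma)^n$ have the same degree, we get $\int s_\sigma(x)=\sigma(\int x)$. Property (b) follows.

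\medskip

\emph{The general case.} We use the following results of Deligne (\cite{D3}, 8.1 and 8.2). There is a proper hypercovering $U_\bullet\to X$, where $U_\bullet$ is the complement of a simple normal crossing divisor in a smooth projective simplicial variety $Y_\bullet$. The logarithmic de Rham complex of $Y_\bullet$ computes $H^*(X,\C)$ with its weight and Hodge filtrations, and cup-product is a morphism of mixed Hodge structures. The weight spectral sequence degenerates at $E_2$. Each of its $E_1$-terms is a finite sum of Hodge structures $H^d(S,\Q)(-t)$, where $S$ is a component of an intersection of $t$ boundary divisors in some $Y_r$.

Put $H_{k,w}=\mathrm{gr}^W_wH^k(X,\Q)$. It is the quotient $\mathcal K/\mathcal I$ of the kernel by the image of $d_1$ in one of these $E_1$-terms. Choose an ample class on each $S$. This polarizes the $E_1$-term, and hence also
$$\mathcal K/\mathcal I\simeq\mathcal K\cap\mathcal I^\perp.$$
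We have now defined $(H,Q)$. We define $(H^\sigma,Q^\sigma)$ using the conjugates of all these choices.

By GAGA, we may use algebraic logarithmic forms. The two filtrations, the product and the residue maps are algebraic. So conjugation induces $\sigma$-linear isomorphisms of the bifiltered algebras $H^*(X,\C)$ and $H^*(X^\sigma,\C)$, and of their weight spectral sequences, compatibly with the Hodge filtrations. As before, we pass to the graded spaces of the Hodge filtration and multiply by $\kappa^p$ in type $(p,q)$. This gives a ring isomorphism $s_\sigma:H_\C\to H_\C^\sigma$, induced by a map of $E_1$-terms which commutes with $d_1$.

The summand $H^d(S,\Q)(-t)$ is identified with $H^d(S,\Q)$ by $(2\pi i)^t$ times the residue map. This factor cancels the factor $\kappa^t$ coming from the shift of Hodge types. Hence on this summand our map is the map $s_\sigma$ already constructed for $S$. It is therefore compatible with the polarizations of the $E_1$-terms. Since it respects $\mathcal K$ and $\mathcal I$, property (b) holds.

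For (a), consider the isomorphisms of graded algebras from $\mathrm{gr}^WH^*(X)$ to $H^*(X)$ which split the weight filtration. Deligne's bigrading of a mixed Hodge structure (\cite{D2}, 1.2.11) is functorial and compatible with tensor products, so there is such an isomorphism over $\C$. These isomorphisms thus form a torsor under a unipotent group over $\Q$, and such a torsor has a rational point. The same applies to $X^\sigma$.
\end{proof}

\begin{proof}[Proof of theorem \ref{comp}]
Let $H$ be as in proposition \ref{semi}. Let $g$ and $F_X=F_H$ be given by lemma \ref{CM}, and suppose that $\sigma$ and $\tau$ agree on $F_X$. Composing $\tau$ with complex conjugation if necessary, we may assume that they agree on $F_X(i)$.

Let $1\otimes\sigma$ act on $H\otimes\C$, and put
$$\psi_\sigma=s_\sigma\circ g^{-1}\circ(1\otimes\sigma)^{-1}:H_\C\to H_\C^\sigma.$$
This is a $\C$-linear isomorphism of algebras. It sends $Q$ to $Q^\sigma$, because $Q$ is rational and invariant under $g$. It sends $(1\otimes\sigma)(gH_k^{p,q})$ onto $(H^\sigma)_k^{p,q}$. Since $gH_k^{p,q}$ is defined over $F_X(i)$, we have
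$$(1\otimes\sigma)(gH_k^{p,q})=(1\otimes\tau)(gH_k^{p,q}).$$
So $\psi_\tau\psi_\sigma^{-1}$ satisfies the hypotheses of lemma \ref{polar}, and $H^\sigma_\R\simeq H^\tau_\R$.
\end{proof}

\section{Proof of theorem \ref{real}}

We begin by constructing the triple $(B,j,D)$. The theorem will then be deduced from propositions \ref{diffeo} and \ref{recover}.

\subsection{Hermitian lattices}\label{lattices}

A hermitian lattice over $\Z[i]$ is \emph{odd} if some vector has odd norm $h(x,x)$. The next lemma is well known. We include the proof, which is the same as for quadratic lattices (\cite{S2}, chapter V).

\begin{lem}\label{odd}
An odd, indefinite, unimodular hermitian lattice $\Lambda$ over $\Z[i]$ has an orthogonal basis of vectors of norm $\pm1$.
\end{lem}

\begin{proof}
There is a primitive isotropic vector $x$. In rank $2$, this is because the determinant is $-1$. In higher rank, it follows from Meyer's theorem that an indefinite rational quadratic form in at least five variables is isotropic.

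Choose $y$ with $h(x,y)=1$. If $y$ has even norm, the plane spanned by $x$ and $y$ is unimodular and not odd. Its orthogonal complement then contains a vector of odd norm, which we add to $y$. After adding to $y$ a multiple of $x$, we may thus assume that $h(y,y)=1$. Then $y$ and $y-x$ are orthogonal, of norms $1$ and $-1$, so
$$\Lambda=\langle1\rangle\oplus\langle-1\rangle\oplus\Lambda'.$$
If $\Lambda'\neq0$, one of the odd lattices $\langle\pm1\rangle\oplus\Lambda'$ is indefinite, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of proposition \ref{triple}]
For $v\in\Sigma$, let $v^\pm$ be the extension of $v$ to $F(i)$ which sends $i$ to $\pm i$. Let $\iota\in\Sigma$ be the inclusion. Consider the two CM types
$$\{v^+:v\in\Sigma\}\qquad\text{and}\qquad\{\iota^+\}\cup\{v^-:v\neq\iota\}.$$
Let $B_0$ be the product of two abelian varieties with complex multiplication by $\mathcal O_{F(i)}$, one of each type. It is defined over $\overline\Q$, and it has a polarization $\theta$ whose Rosati involution is complex conjugation on $F(i)$ (\cite{Sh}). Let $j$ be the action of $i$. For $a\in F^\times$, the form $\theta_a(x,y)=\theta(ax,y)$ is a nondegenerate $j$-invariant rational divisor class.

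Let $\sigma$ fix $i$. The characters of $F(i)$ on the Lie algebra of $B_0^\sigma$ are obtained from those of $B_0$ by composing with $\sigma$. So $(\sigma_{|F})^+$ occurs twice, $(\sigma_{|F})^-$ does not occur, and $v^+$ and $v^-$ occur once each for every other $v$.

The field $F(i)$ acts by normal operators for the positive hermitian form of $\theta^\sigma$. Hence this Lie algebra, which is $H_1(B_0^\sigma,\R)$, is an orthogonal sum of eigenlines. Let $J$ be its complex structure. On a line of character $v^\pm$, we have
$$\theta_a^\sigma(x,jx)=\pm v(a)\,\theta^\sigma(x,Jx),$$
which has the sign of $\pm v(a)$. The contributions of the $v\neq\sigma_{|F}$ cancel, and the conjugate by $\sigma$ of the triple $(B_0,j,\theta_a)$ has signature $2\,\sgn\,\sigma(a)$.

By weak approximation, choose $a_1,\dots,a_m\in F^\times$ such that $v(a_k)>0$ if and only if $k\leq\nu(v)$. Let $B_1$ be the product of the triples $(B_0,j,\theta_{a_k})$. Then $(B_1\times B_1)^\sigma$ has signature
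$$4\sum_{k=1}^m\sgn\,\sigma(a_k)=8\nu(\sigma_{|F})-4m.$$

The hermitian space $H_1(B_1\times B_1,\Q)$ is an orthogonal sum of planes $\langle d,d\rangle$, with $d\in\Q^\times$. By the four squares theorem, we can write $|d|^{-1}=|\alpha|^2+|\beta|^2$ with $\alpha,\beta\in\Q(i)$. The vectors $(\alpha,\beta)$ and $(-\bar\beta,\bar\alpha)$ are then orthogonal, of norm $\sgn\,d$. So this space contains a unimodular $\Z[i]$-lattice. The lattice defines a triple $B_2$ isogenous to $B_1\times B_1$, whose divisor class is integral and induces an isomorphism from $B_2$ to its dual. The last property is preserved by conjugation, so the lattices of all the $B_2^\sigma$ are unimodular.

Finally, let $E=\C/\Z[i]$. This curve and its automorphism $i$ are defined over $\Q(i)$. Equipped with the class of a point or with its opposite, $E$ gives a triple with lattice $\langle1\rangle$ or $\langle-1\rangle$. Let $B$ be the product of $B_2$, of $4m+1$ copies of the first triple, and of one copy of the second. Then $\dim B\geq5$. The lattice of $B^\sigma$ is unimodular, odd and indefinite, of signature $8\nu(\sigma_{|F})$. Lemma \ref{odd} completes the proof.
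\end{proof}

\subsection{Diffeomorphisms between conjugates}

\begin{prop}\label{diffeo}
If $\sigma,\tau\in\Aut(\C)$ satisfy $\nu(\sigma_{|F})=\nu(\tau_{|F})$, then $Y^\sigma$ and $Y^\tau$ are diffeomorphic.
\end{prop}

\begin{proof}
Composing with complex conjugation if necessary, we may assume that $\sigma$ and $\tau$ fix $i$. By proposition \ref{triple}, there is an isomorphism from $H_1(B^\sigma,\Z)$ to $H_1(B^\tau,\Z)$ which commutes with $j$ and respects $D$. It identifies the real tori underlying $A^\sigma$ and $A^\tau$ in such a way that $D_k^\sigma=D_k^\tau$ for $k=1,\dots,4$.

Let $n=\dim A$. The intersection number $(D_1+D_2)^n$ is nonzero and invariant under conjugation. So the complex structures of $A^\sigma$ and $A^\tau$ induce the same orientation on this torus.

The translation-invariant complex structures inducing that orientation form a connected manifold $\mathrm{GL}_{2n}^+(\R)/\mathrm{GL}_n(\C)$, over which we have a family of complex tori. Blowing up its $2$-torsion sections and dividing by $\pm1$, we get a proper submersion having $M^\sigma$ and $M^\tau$ among its fibres. The classes $D_k$ extend to the total space, since they come from the quotient of the fixed real torus by $\pm1$. By Ehresmann's theorem, there is a diffeomorphism from $M^\sigma$ to $M^\tau$ which matches the real classes $D_k^\sigma$ and $D_k^\tau$.

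These manifolds are simply connected, so their second integral cohomology is torsion-free. The diffeomorphism therefore matches $L_k^\sigma$ and $L_k^\tau$ as smooth line bundles, and it lifts to a diffeomorphism from $Y^\sigma$ to $Y^\tau$.
\end{proof}

\subsection{Analysis of the cohomology algebra}

\begin{prop}\label{recover}
Let $\sigma,\tau\in\Aut(\C)$ fix $i$, and let $N\geq1$. If $(Y^\sigma)^N$ and $(Y^\tau)^N$ have isomorphic real cohomology algebras, then $\nu(\sigma_{|F})=\nu(\tau_{|F})$.
\end{prop}

We need two standard facts on exterior squares. The second one is a case of Chow's description of the automorphisms of Grassmannians.

\begin{lem}\label{ext}
Let $V$ and $V'$ be real vector spaces of the same finite dimension, at least $5$.
\begin{enumerate}
\item[(a)] If $\alpha,\beta\in\w^2V$ satisfy $\alpha^2=\beta^2$ and $\beta$ has rank greater than $8$, then $\alpha=\pm\beta$.
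\item[(b)] A linear isomorphism $\phi:\w^2V\to\w^2V'$ which induces a bijection on decomposable elements is a multiple of $\w^2\gamma$, for some isomorphism $\gamma:V\to V'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\delta\in\w^2V$ have rank at least $6$. Write $V=U\oplus U'$, with $\delta\in\w^2U$ nondegenerate. By the Lefschetz property of the exterior algebra, multiplication by $\delta$ is injective on $\w^dU$ for $d\leq2$. It is therefore injective on $\w^2V$.

Now $(\alpha-\beta)(\alpha+\beta)=0$. If both factors were nonzero, both would have rank at most $4$. Then $\beta$ would have rank at most $8$.

(b) A family of planes of $V$, any two of which share a line, either has a common line or lies in a space of dimension $3$. Hence the linear subspaces of dimension $\dim V-1$ consisting of decomposable elements are exactly the $x\wedge V$, for $x\neq0$. So $\phi$ induces a bijection from $\mathbb P(V)$ to $\mathbb P(V')$.

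Three points are collinear if and only if the corresponding subspaces have a nonzero intersection. By the fundamental theorem of real projective geometry, our bijection comes from a linear isomorphism $\gamma$. The map $\phi^{-1}\circ\w^2\gamma$ then preserves each line
$$\R\,x\wedge y=(x\wedge V)\cap(y\wedge V).$$
It is thus a scalar on each $x\wedge V$. Any two of these subspaces have a nonzero intersection, and together they span $\w^2V$, so the map is a scalar.
\end{proof}

\begin{proof}[Proof of proposition \ref{recover}]
We drop the superscript $\sigma$, and we denote with a prime the objects attached to $\tau$. Let $\phi$ be an isomorphism from $H^*(Y^N,\R)$ to $H^*(Y'^N,\R)$.

\paragraph{Squares of classes of degree two.}
Put $V=H^1(A,\R)$. For $p\in A[2]$, let $e_p$ be the class of the corresponding exceptional divisor. Since $\dim A\geq3$, the cohomology of a blow-up gives
$$H^2(M,\R)=\w^2V\oplus\bigoplus_p\R e_p,\qquad H^4(M,\R)=\w^4V\oplus\bigoplus_p\R e_p^2.$$
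Here $e_p^2\neq0$, and $e_p$ annihilates $\w^2V$ and all the $e_{p'}$ with $p'\neq p$.

The tautological class $\zeta_k$ of $\mathbb P(\mathcal O\oplus L_k)$ satisfies $\zeta_k(\zeta_k-2D_k)=0$. Putting $\xi_k=\zeta_k-D_k$, we get
$$H^*(Y,\R)=H^*(M,\R)[\xi_1,\dots,\xi_4]/(\xi_k^2-D_k^2).$$
Each $D_k$ has rank at least $2\dim B>8$. In particular $D_k^2\neq0$.

Let $P_r\subset H^2(Y^N,\R)$ be the copy of $\w^2V$ coming from the $r$-th factor, and let $\xi_{k,r}$ be the corresponding copy of $\xi_k$. We claim that
\begin{equation}\label{sq}
x^2\in\bigoplus_rP_r\cdot P_r\quad\Longleftrightarrow\quad x\in\bigcup_rP_r\cup\bigcup_{k,r}\R\xi_{k,r}
\end{equation}
for $x\in H^2(Y^N,\R)$.

One implication is clear. For the other, write $x=x_1+\dots+x_N$ according to the factors. The K\"unneth components $2x_r\otimes x_{r'}$ of $x^2$, for $r<r'$, must vanish. So $x$ comes from a single factor, say
$$x=\alpha+\sum_pa_pe_p+\sum_kb_k\xi_k,\qquad\alpha\in\w^2V.$$
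Modulo $\w^4V$, its square is
$$\sum_pa_p^2e_p^2+2\sum_kb_k\Big(\alpha+\sum_pa_pe_p\Big)\xi_k+2\sum_{k<l}b_kb_l\,\xi_k\xi_l.$$
If this vanishes, then all the $a_p$ are zero and at most one $b_k$ is nonzero. If one of them is nonzero, then $\alpha=0$. This proves (\ref{sq}).

\paragraph{Image of the classes $D_k$.}
By (\ref{sq}), the classes of square zero are the elements of square zero of the $P_r$, that is, their decomposable elements. In the projective space of $H^2(Y^N,\R)$, they form $N$ disjoint real Grassmannians. Each of these is connected and spans one of the $P_r$. After renumbering the factors of $Y'^N$, the map $\phi$ therefore sends $P_1$ to $P_1'$, and it respects decomposable elements. By lemma \ref{ext} (b), its restriction to $P_1$ is a multiple of $\w^2\gamma$, for some isomorphism $\gamma:V\to V'$.

Again by (\ref{sq}), the four lines $\R\xi_{k,1}$ are the only lines outside $P_1$ spanned by a class whose square is a nonzero element of $P_1\cdot P_1$. Hence
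$$\phi(\xi_{k,1})=c_k\,\xi'_{\pi(k),1}$$
for some permutation $\pi$ and some nonzero real numbers $c_k$. Squaring, we get $\phi(D_k)^2=(c_kD'_{\pi(k)})^2$ in $\w^4V'$. Lemma \ref{ext} (a) now shows that $\w^2\gamma$ sends the line $\R D_k$ to the line $\R D'_{\pi(k)}$.

\paragraph{Recovering the signature.}
It remains to show that the space $V$, with the unordered set of the four lines $\R D_k$, determines $\nu(\sigma_{|F})$.

Let $W=H_1(B,\R)$, so that the $D_k$ are alternating forms on $V^*=W\oplus W$. For $z=(x,y)$ and $z'=(x',y')$, we have
$$D_1(z,z')=D(x,x'),\qquad D_3(z,z')=D(x,y')+D(y,x'),$$
$$D_2(z,z')=D(y,y'),\qquad D_4(z,z')=D(x,jy')+D(jy,x').$$
The forms $D_1$ and $D_2$ are degenerate, whereas $D_3$ and $D_4$ are not. So the two pairs of lines are determined.

The endomorphism $u$ defined by $D_4(z,z')=D_3(uz,z')$ is
$$u(x,y)=(-jx,jy).$$
Exchanging $D_3$ and $D_4$ replaces $u$ by $u^{-1}=-u$, and rescaling them rescales $u$. Thus $u$ is determined up to a nonzero scalar. So is each of the two quadratic forms
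$$D_1(z,uz)=-h(x,x),\qquad D_2(z,uz)=h(y,y),$$
up to their order. By proposition \ref{triple}, the signatures of these real quadratic forms are $-16\nu(\sigma_{|F})$ and $16\nu(\sigma_{|F})$. Their absolute value is unchanged by scaling, and $\nu$ takes positive values. Therefore $\nu(\sigma_{|F})=\nu(\tau_{|F})$.
\end{proof}

\begin{proof}[Proof of theorem \ref{real}]
Let $N=[L:F]$. For $v\in\Sigma$, choose $\sigma\in\Aut(\C)$ which extends $v$ and fixes $i$. The variety $X_v$ is a product of $N$ conjugates of $Y$ by automorphisms extending $v$. By proposition \ref{diffeo}, it is diffeomorphic to $(Y^\sigma)^N$, and its diffeomorphism type depends only on $\nu(v)$. By proposition \ref{recover}, its real cohomology algebra determines $\nu(v)$.
\end{proof}

\paragraph{Remark.}
Two questions are not settled here. First, the dimension of our examples grows with $F$ and $m$, and we do not know whether all partitions occur in a bounded dimension. Second, theorem \ref{main} shows that every relation satisfying (i) is also realized by \emph{rational} cohomology algebras, but we do not know whether other relations are. By theorem \ref{comp} and Artin's theorem, two embeddings which agree on $F$ give rational cohomology algebras that become isomorphic over every completion of $\Q$. Any further relation would thus come from a failure of the Hasse principle.

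\end{document}
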